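\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\CPb}{\overline{\mathbb{CP}}{}^{2}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\ti}{\tilde\iota}
\newcommand{\tk}{\tilde\kappa}
\newcommand{\ta}{\tilde a}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\SW}{SW}
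\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\PGL}{PGL}

\begin{document}

\title[Hyperelliptic curves in rational surfaces]{Hyperelliptic curves in rational surfaces\\ and their extendable mapping classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C$ be a non-singular curve of genus $g$ and non-negative square which meets the fibers of a rational ruled surface twice. We show that a mapping class of $C$ which extends to a diffeomorphism of the ambient surface commutes with the hyperelliptic involution on the maximal metabelian quotient of $\pi_1(C)$. Hence the extendable classes agree with the hyperelliptic ones modulo the Johnson kernel. For $g\ge3$ they form a subgroup of infinite index, even when every mapping class extends to a homeomorphism.
\end{abstract}
\maketitle

\section{Introduction}

The symmetries which a complex curve inherits from the surrounding 4-manifold depend on the maps that we allow. We begin with two examples.

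The first example is the affine curve $y^2=P(x)$, where $P$ has degree $2g+2$ and simple roots. Let $\beta$ be a compactly supported diffeomorphism of $\C$ which permutes the roots and is holomorphic near them. The function $P(\beta(x))/P(x)$ is smooth, has no zeros, and equals $1$ near infinity. So it has a square root $\rho(x)$ with the same properties, and the diffeomorphism
\begin{equation}\label{eq:braid}
(x,y)\longmapsto(\beta(x),\rho(x)y)
\end{equation}
preserves the curve. The standard half twists $\beta$ give the Dehn twists about a chain of $2g+1$ circles. All the maps \eqref{eq:braid} commute with the hyperelliptic involution $(x,y)\mapsto(x,-y)$.

The second example is a non-singular curve of bidegree $(2,g+1)$ in $\CP^1\times\CP^1$, with $g$ even. This curve is also hyperelliptic. Its complement is simply connected, and every one of its mapping classes extends to a homeomorphism of $\CP^1\times\CP^1$ \cite{Py}. Thus homeomorphisms cannot tell the hyperelliptic involution from its conjugates.

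The purpose of this paper is to show that diffeomorphisms can.

\medskip

We fix the general setting. Let $M$ be a closed oriented smooth 4-manifold and $F\subset M$ a closed connected oriented smooth surface of genus $g$, with mapping class group $\cM_g$. Following Hirose \cite{H2}, we call a mapping class \emph{extendable} if it is induced by an orientation preserving diffeomorphism of $M$ which preserves $F$, and we write $\cE(M,F)\subset\cM_g$ for the group of these classes. Using homeomorphisms instead, we get a group $\cE^{\rm top}(M,F)\supset\cE(M,F)$.

For unknotted surfaces in $S^4$, the group $\cE$ is the stabilizer of the Rokhlin quadratic form, by Montesinos \cite{Mo} and Hirose \cite{H1}. Hirose \cite{H2} began the study of algebraic curves, and showed that $\cE=\cM_g$ for plane cubics and quartics. For an algebraic curve, $\cE$ contains the monodromy group of the linear system. For ample curves of genus at least $5$ in toric surfaces, Salter \cite{S1} proved that the monodromy group has finite index unless the system is hyperelliptic. In the hyperelliptic case, Cr\'etois and Lang \cite{CL} proved that it is the centralizer $\cH_g$ of the involution; see also \cite{S2}. Lehman and Lewis \cite{LL} determined $\cE^{\rm top}$ for sufficiently ample curves. Obstructions to extendability come from the Rokhlin form, from the knot group (see for example \cite{Niu}), from its equivariant intersection form \cite{LL}, and from the Seiberg--Witten invariants of rim surgeries, which were used by Baykur and Sunukjian \cite{BS}. When the complement is simply connected, these obstructions involve only the action on $H_1(F)$.

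We treat a curve $C$ with $C^2\ge0$ which meets the fibers of a rational ruled surface $S$ twice. Let $\iota$ be its hyperelliptic involution and $\Gamma=\pi_1(C)$. A class $f$ belongs to $\cH_g$ if and only if $f\iota f^{-1}=\iota$ in $\Out(\Gamma)$. Our main result, Theorem \ref{thm:main}, is that
\[
f\in\cE(S,C)\quad\Longrightarrow\quad f\iota f^{-1}=\iota\ \text{ in }\Out(\Gamma/\Gamma''),
\]
where $\Gamma''$ is the second derived subgroup. This determines $\cE(S,C)$ modulo the Johnson kernel. For $g\geq3$ it also shows that $\cE(S,C)$ meets every term of the Johnson filtration in a subgroup of infinite index. So the second example is a very ample curve for which $\cE$ has infinite index in $\cE^{\rm top}$. We do not decide whether $\cE(S,C)=\cH_g$; see Remark \ref{rem:limit}.

In \S\ref{sec:prelim} we prepare some facts about the Magnus representation. In \S\ref{sec:bisection} we state the main theorem, and in \S\ref{sec:conseq} we draw its consequences. From \S\ref{sec:double} on we prove it, by computing Seiberg--Witten invariants of twisted fiber sums.

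\section{Preliminary: The universal abelian cover of a surface}\label{sec:prelim}

Let $\Sigma$ be a closed oriented surface of genus $g\ge2$, and put $\Gamma=\pi_1(\Sigma)$, $G=\Gamma/\Gamma''$ and $H=\Gamma/\Gamma'$. We write $H$ multiplicatively. Let
\[
\mu\colon\cM_g\to\Out(G)
\]
be the natural homomorphism. The kernel of the outer action on the maximal $k$-step nilpotent quotient of $\Gamma$ is denoted by $\cM_g(k)$. These groups form the \emph{Johnson filtration}. The first term is the Torelli group $\cI_g$, and the second is the Johnson kernel $\cK_g$.

Let $\tilde\Sigma\to\Sigma$ be the cover with deck group $H$. Put $R=\Z[H]$ and let $Q$ be its field of fractions, with the involution given by $\bar h=h^{-1}$ for $h\in H$. Homology with coefficients in $Q$ means the homology of the preimage in $\tilde\Sigma$, tensored over $R$ with $Q$. A circle whose class in $H$ is non-trivial is $Q$-acyclic. Put
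\[
B=H_1(\tilde\Sigma)=\Gamma'/\Gamma'',\qquad V=B\otimes_RQ=H_1(\Sigma;Q).
\]
Since $H_0(\Sigma;Q)=H_2(\Sigma;Q)=0$, we have $\dim V=2g-2$. The equivariant intersection form $\la v,w\ra=\sum_{h\in H}(v\cdot hw)\,h$ is linear in $v$ and satisfies $\la w,v\ra=-\overline{\la v,w\ra}$. By Poincar\'e duality it is non-degenerate on $V$.

A lift $\tilde\psi$ of $\psi\in\cI_g$ to $\tilde\Sigma$ acts $Q$-linearly on $V$ and preserves the form. Two lifts differ by an element of $H$. So we get a homomorphism $\cI_g\to\PGL(V)$, the \emph{Magnus representation}.

\begin{lem}\label{lem:meta}
For $\psi\in\cI_g$, we have $\mu(\psi)=1$ if and only if some lift of $\psi$ acts on $V$ as the identity. Moreover, $G$ has trivial center.
\end{lem}

\begin{proof}
The standard cell structure gives the chain complex $R\to R^{2g}\to R$ of $\tilde\Sigma$. The entries of the first map are the elements $\pm(h-1)$, with $h$ running through a basis of $H$. They have no common factor in the unique factorization domain $R$, so the cokernel of this map is torsion free. Hence $B$ embeds in $V$. In particular, an element $h\ne1$ of $H$ fixes no non-zero element of $B$, and $G$ has trivial center.

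The actions on $B$ of the lifts of $\psi$ are the restrictions to $B$ of the automorphisms of $G$ which represent $\mu(\psi)$. So it remains to see that an automorphism of $G$ which is trivial on $B$ and on $H$ is inner. Such automorphisms, modulo conjugations by $B$, are classified by $H^1(H;B)$. Let $I\subset R$ be the augmentation ideal and $Z_1$ the module of 1-cycles. We have exact sequences
\[
0\to Z_1\to R^{2g}\to I\to0,\qquad 0\to R\to Z_1\to B\to0 .
\]
Now $H^0(H;I)=0$, and $H^i(H;R)=0$ for $i<2g$. The first sequence gives $H^1(H;Z_1)=0$, and then the second gives $H^1(H;B)=0$.
\end{proof}

Represent $\psi\in\cI_g$ by a diffeomorphism with non-degenerate fixed points. For a fixed point $x$ with lift $\tilde x$, put $\epsilon(x)=\operatorname{sign}\det(1-d\psi_x)$ and define $h_x\in H$ by $\tilde\psi(\tilde x)=h_x\tilde x$. The Lefschetz formula with twisted coefficients (see for example \cite{Fr}) reads
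\begin{equation}\label{eq:lefschetz}
\sum_{x\in\Fix\psi}\epsilon(x)\,h_x=-\tr(\tilde\psi\,|\,V).
\end{equation}
Thus $\tr\tilde\psi$ belongs to $R$, and the sum of its coefficients is $2g-2$. For $r\in R$, let $\|r\|$ be the sum of the absolute values of the coefficients, and put $\|\psi\|=\|\tr\tilde\psi\|$. This number does not depend on the lift, and it is invariant under conjugation by $\cM_g$.

Let $T_a$ denote the Dehn twist about a simple closed curve $a$. If $a$ is separating, it has a closed lift $\ta$, and $\la\ta,\ta\ra=0$. Put
\[
N_a(v)=\la v,\ta\ra\,\ta .
\]
The product of the twists about all the lifts of $a$ is a lift of $T_a$. We choose the direction of twists so that it acts by $1+N_a$; then its $n$-th power acts by $1+nN_a$. This description is used by Suzuki \cite{Su2} and by Church and Pixton \cite{CP}. We need to know that there are enough separating curves.

\begin{lem}\label{lem:span}
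Let $E\colon V\to V$ be $Q$-linear. If $\la E\ta,\ta\ra=0$ for every separating curve $a$, then $E$ is a scalar. Equivalently, the maps $N_a$ span $\mathfrak{sl}(V)$.
\end{lem}

\begin{proof}
The two statements are equivalent because $\tr(EN_a)=\la E\ta,\ta\ra$.

By a \emph{triple} $(u,c,q)$ we mean two disjoint simple closed curves $u,c$ whose union does not separate $\Sigma$, and an embedded arc $q$ from $u$ to $c$ whose interior misses $u\cup c$. Since $u\cup c$ is $Q$-acyclic, $V=H_1(\Sigma,u\cup c;Q)$. So a lift of $q$ defines a vector $\tilde q\in V$. We first show that $\tilde q$ is an eigenvector of $E$.

A regular neighborhood of $u\cup c\cup q$ is a pair of pants. Its third boundary curve $d$ has class $[u]^{\pm1}[c]^{\pm1}\ne1$. The complementary surface is connected, of genus $g-2$, with three boundary curves. It can be built by joining two annuli by $2g-3$ bands. Hence there are disjoint arcs $p_1,\dots,p_{2g-3}$ joining $u$ and $c$, disjoint from $q$ and attached on the sides opposite to $q$, such that the complement of the graph $\Delta=u\cup c\cup q\cup\bigcup p_i$ is an annulus with core $d$. Then $H_*(\Sigma,\Delta;Q)=0$, so $\tilde q,\tilde p_1,\dots,\tilde p_{2g-3}$ is a basis of $V$.

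Fix $p=p_i$. Joining the ends of $q$ and $p$ along $u$ and $c$, we get a simple closed curve $w$ which crosses each of $u$ and $c$ once. Put $w_n=T_c^n(w)$, and let $a_n$ be the boundary of a regular neighborhood of $u\cup w_n$. This curve is separating and represents the commutator of $u$ and $w_n$. Compute its lift modulo the preimage of $u\cup c$. With suitable lifts and orientations we find
\[
\ta_n=([u]-1)\,\tilde w_n=([u]-1)(\tilde q+\xi^n\tilde p),\qquad \xi=[c]^{\pm1}.
\]
The hypothesis gives, for all $n\in\Z$,
\[
\la E\tilde q,\tilde q\ra+\la E\tilde p,\tilde p\ra+\xi^n\la E\tilde p,\tilde q\ra+\xi^{-n}\la E\tilde q,\tilde p\ra=0 .
\]
Since $1,\xi,\xi^{-1}$ are distinct, $\la E\tilde q,\tilde p\ra=0$. The identity map also satisfies the hypothesis, so $\la\tilde q,\tilde p\ra=0$. Therefore $\tilde q$ and $E\tilde q$ both lie on the line orthogonal to all the $\tilde p_i$. This shows that $\tilde q$ is an eigenvector. It also shows, by non-degeneracy, that $\la\tilde q,\tilde q\ra\ne0$.

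Apply this to the triples $T_{a_0}^n(u,c,q)$. We see that $\tilde q+n\la\tilde q,\ta_0\ra\ta_0$ is an eigenvector for every $n$. Two of these vectors have the same eigenvalue, and $\la\tilde q,\ta_0\ra=([u]^{-1}-1)\la\tilde q,\tilde q\ra\ne0$. So $\tilde q$ and $\ta_0$ lie in one eigenspace, which then contains $\tilde p$. As $i$ was arbitrary, the eigenspace of $\tilde q$ is $V$.
\end{proof}

Finally, let $\iota$ be a hyperelliptic involution of $\Sigma$ and $\ti$ a lift. Since $\iota$ inverts $H$, we have $\ti h=h^{-1}\ti$, so $\ti$ acts antilinearly on $V$. All lifts have the same square, and a lift with a fixed point is an involution. Hence
\begin{equation}\label{eq:iota}
\ti^{\,2}=1,\qquad \la\ti v,\ti w\ra=\overline{\la v,w\ra},\qquad \la\ti v,v\ra=0 .
\end{equation}
The last equation holds because $\la\ti v,v\ra=\overline{\la v,\ti v\ra}=-\la\ti v,v\ra$.

\section{Bisections of rational ruled surfaces}\label{sec:bisection}

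Let $S$ be a non-singular projective surface with a morphism $S\to\CP^1$ whose general fiber is $\CP^1$. By a \emph{bisection} we mean a non-singular connected curve $C\subset S$ of genus $g\ge2$ whose intersection number with a fiber is $2$. The projection $\varpi\colon C\to\CP^1$ is a double covering. We identify $C$ with $\Sigma$, and write $\iota$ for the covering involution and $\cH_g\subset\cM_g$ for its centralizer. The basic examples are the following.
\begin{enumerate}
\item[(i)] A non-singular curve of bidegree $(2,g+1)$ in $\CP^1\times\CP^1$.
\item[(ii)] The proper transform in $\CP^2\#\CPb$ of a plane curve of degree $g+2$ whose only singularity is an ordinary $g$-fold point.
\item[(iii)] A fiber of the hyperelliptic Lefschetz fibration on $\CP^2\#(4g+5)\CPb$.
\end{enumerate}

Call two pairs $(M,F)$, with $F$ identified with $\Sigma$, \emph{equivalent} if they are related by an orientation preserving diffeomorphism which induces the trivial mapping class. A blow-up \emph{on} $F$, with $F$ replaced by its proper transform, is smoothly a connected sum of pairs with $(\CPb,\CP^1)$. A blow-up \emph{off} $F$ is a connected sum with $(\CPb,\emptyset)$. By the disk theorem for pairs, these operations are well defined up to equivalence and commute with each other. They can only enlarge $\cE$, because a diffeomorphism of the pair can be isotoped to be the identity on the ball which is removed.

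\begin{lem}\label{lem:ruled}
{\rm(1)} Every bisection $(S,C)$ is obtained from a bisection in a Hirzebruch surface by $4g+4-C^2$ blow-ups on the curve and some blow-ups off the curve.

{\rm(2)} Two bisections in Hirzebruch surfaces with the same covering $\varpi$ become equivalent after one blow-up on the curve.
\end{lem}

\begin{proof}
(1) Let $\Phi$ be the fiber class. Since $K_S\cdot\Phi=-2$, the $(-1)$-curves in a reducible fiber have total multiplicity at least $2$. Since $C\cdot\Phi=2$, one of them has intersection number $0$ or $1$ with $C$. We contract it and repeat, until we reach a Hirzebruch surface. There $K_S+C=(g-1)\Phi$ and $K_S^2=8$, so $C^2=4g+4$.

(2) Let $C\subset\mathbb P(\mathcal V)$ and $L=\mathcal O(1)|_C$. Since $\mathcal O(1)(-C)$ has degree $-1$ on fibers, $\mathcal V=\varpi_*L$. So the pair is determined by $\varpi$ and $L$. Let $x\in C$ be an unramified point. Blow up $x$, and contract the proper transform of the fiber through $x$, which meets the curve once transversely. This elementary transformation replaces $L$ by $L(-x)$. So the pairs belonging to $L$ and $L(-x)$ are equivalent after one blow-up on the curve. Any two line bundles on $C$ differ by a divisor supported at unramified points, and (2) follows.
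\end{proof}

The next proposition is well known; compare \cite{CL}.

\begin{prop}\label{prop:H}
For every bisection, $\cH_g\subset\cE(S,C)$.
\end{prop}

\begin{proof}
We may assume that $S=\mathbb P(\varpi_*L)$ and that $\infty\in\CP^1$ is not a branch point. The bundle $L$ is holomorphically trivial on the open Riemann surface $\varpi^{-1}(\C)$. So the part of $(S,C)$ over $\C$ is $(\C\times\CP^1,\{y^2=P(x)\})$, and the maps \eqref{eq:braid} extend to $S$ by the identity. The resulting Dehn twists generate $\cH_g$ \cite{BH}.
\end{proof}

In the opposite direction we will prove:

\begin{thm}\label{thm:main}
Let $C\subset S$ be a bisection with $C^2\ge0$. Then every $f\in\cE(S,C)$ satisfies
\[
\mu(f\iota f^{-1})=\mu(\iota)\quad\text{in }\Out(\Gamma/\Gamma'').
\]
\end{thm}

The proof occupies \S\ref{sec:double}--\S\ref{sec:proof} and does not use \S\ref{sec:conseq}.

\section{Smooth, algebraic and topological symmetries}\label{sec:conseq}

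\begin{cor}\label{cor:johnson}
For a bisection with $C^2\ge0$, we have $\cH_g\subset\cE(S,C)\subset\cH_g\,\cK_g$.
\end{cor}

\begin{proof}
Let $f\in\cE(S,C)$. We first show that $f$ acts on $H_1(\Sigma;\Z_2)$ as a permutation of the branch points. Let
\[
\hat\Gamma=\la t_1,\dots,t_{2g+2}\mid t_i^2,\ t_1\cdots t_{2g+2}\ra
\]
be the orbifold group of $\Sigma/\iota$, and put $\hat G=\hat\Gamma/\Gamma''$. Since $G$ has trivial center, $\hat G$ is the preimage of $\{1,\mu(\iota)\}$ in $\Aut(G)$. By Theorem \ref{thm:main}, an automorphism of $G$ which represents $f$ extends to an automorphism $\hat f$ of $\hat G$.

Suppose that $t\in\hat\Gamma\setminus\Gamma$ has order two in $\hat G$. Then $t$ has a fixed point on $\tilde\Sigma$. Otherwise $\la t,\Gamma'\ra$ would be the fundamental group of the open surface $\tilde\Sigma/t$, hence free. As $t^2\in\Gamma''$, the element $t$ would vanish in its torsion free abelianization, although $t$ lies outside the subgroup $\Gamma'$ of index two. Therefore $t$ is conjugate to some $t_i$ modulo $\Gamma'$.

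It follows that $\hat f$ permutes the classes of the $t_i$ in $H_1(\hat G)=\Z_2^{2g+2}/(1,\dots,1)$. This group contains $H_1(\Sigma;\Z_2)$ as the subgroup of vectors of even weight, which proves our claim.

The group $\cH_g$ realizes all permutations of the branch points. By A'Campo \cite{AC}, its image in $\mathrm{Sp}(2g,\Z)$ contains the principal congruence subgroup of level $2$. So, after multiplying $f$ by an element of $\cH_g\subset\cE(S,C)$, we may assume that $f\in\cI_g$. The Johnson homomorphism $\tau\colon\cI_g\to\Lambda^3H/H$ is equivariant, has kernel $\cK_g$, and has torsion free target \cite{J}. The involution $\iota$ acts on the target by $-1$. Since $\ker\mu\subset\cK_g$, we get $0=\tau(f\iota f^{-1}\iota)=2\tau(f)$. Hence $f\in\cK_g$.
\end{proof}

The obstruction does not stop at the Johnson kernel.

\begin{cor}\label{cor:index}
Let $C$ be a bisection with $C^2\ge0$ and $g\ge3$, and let $k\ge1$.

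{\rm(1)} The group $\cE(S,C)\cap\cM_g(k)$ has infinite index in $\cM_g(k)$.

{\rm(2)} For every non-separating curve $c$ there is $x\in\cM_g(k)$ with $T_{x(c)}\notin\cE(S,C)$.
\end{cor}

\begin{proof}
(1) The Zariski closure of the image of $\cI_g$ in $\PGL(V)$ contains the one-parameter groups $1+tN_a$. By Lemma \ref{lem:span}, it is the whole group. This algebraic group is connected and simple, and $\cM_g(k)$ contains the $k$-th term of the lower central series of $\cI_g$. So every subgroup of finite index in $\cM_g(k)$ has dense image.

On the other hand, $b(v,w)=\la v,\ti w\ra$ is a non-degenerate alternating $Q$-bilinear form by \eqref{eq:iota}. If $f\in\cE(S,C)\cap\cI_g$, Theorem \ref{thm:main} and Lemma \ref{lem:meta} give $\tilde f\ti=h\ti\tilde f$ on $V$ for some $h\in H$. Hence $b(\tilde fv,\tilde fw)=h\,b(v,w)$. The similitudes of $b$ form a proper closed subgroup of $\PGL(V)$, because $\dim V\ge4$.

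(2) Otherwise $\cE(S,C)$ contains all the commutators $[x,T_c]=T_{x(c)}T_c^{-1}$ with $x\in\cM_g(k)$. They generate a normal subgroup of $\cM_g(k)$. By the proof of (1), the closure of its image is a proper normal subgroup of $\PGL(V)$, hence trivial. The kernel of the Magnus representation is normal in $\cM_g$, so $\cM_g$ acts by conjugation on the image of $\cM_g(k)$. We have shown that $T_c$ acts trivially. Since $T_c$ normally generates $\cM_g$, this image is abelian, which contradicts its density.
\end{proof}

\begin{cor}\label{cor:top}
For every $g\ge3$ there is a very ample curve $C$ of genus $g$ in $S=\CP^1\times\CP^1$ or $\CP^2\#\CPb$, with simply connected complement, such that $\cE^{\rm top}(S,C)$ has finite index in $\cM_g$ and contains $\cI_g$, while $\cE(S,C)$ has infinite index. For even $g$ we have $\cE^{\rm top}(S,C)=\cM_g$.
\end{cor}

\begin{proof}
Take example (i) for even $g$ and example (ii) for odd $g$. The complement of a non-singular curve of positive square in a simply connected projective surface has abelian fundamental group \cite{No}. Here $[C]$ is primitive, so this group is trivial. For a surface with simply connected complement, Pyronneau \cite{Py} shows that every mapping class extends to a homeomorphism, provided that it preserves the Rokhlin form when the surface is characteristic. For even $g$ our curve is not characteristic. Now apply Corollary \ref{cor:index}.
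\end{proof}

\begin{cor}
Let $C$ be a non-singular ample curve of genus $g\ge5$ in a non-singular projective toric surface $S$. Then $\cE(S,C)$ has finite index in $\cM_g$ if and only if the monodromy group of $|C|$ does.
\end{cor}

\begin{proof}
The monodromy group is contained in $\cE(S,C)$. It has finite index unless $|C|$ is hyperelliptic \cite{S1}, and in that case $C$ is a bisection \cite[\S3]{CL}.
\end{proof}

\begin{rem}
(1) If a curve on $C$ bounds a smooth $(\pm1)$-framed disk in the exterior, its Dehn twist is extendable by the Hopf band argument of \cite[Proposition 2.1]{H2}. Apply Corollary \ref{cor:index}(2) to a vanishing cycle $c$ on one of the curves of Corollary \ref{cor:top}. Then $x(c)$ bounds such a disk topologically, as do the fake vanishing cycles of \cite{LL}, but not smoothly. Yet it is conjugate to $c$ in the maximal $k$-step nilpotent quotient of $\Gamma$.

(2) Let $F\subset D^4$ be the Milnor fiber of $y^2=x^{2g+1}$, with $g\ge3$. Every element of its Torelli group extends to a homeomorphism of $D^4$ fixing the boundary \cite{LL}. The pair $(D^4,F)$ embeds in a bisection $(S,C)$ with $C^2=4g+4$, so that $C\setminus F$ is a disk. By Corollary \ref{cor:index}(1), only a subgroup of infinite index extends smoothly.
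\end{rem}

\section{Twisted doubles of the exterior}\label{sec:double}

We now turn an extendable class into diffeomorphisms between closed 4-manifolds. The idea of studying an embedded surface through fiber sums is due to Fintushel and Stern \cite{FS2}. Sums of the kind used here also appear in their description of knot surgery on elliptic surfaces \cite{FS3}.

Let $j$ be the complex structure of $\Sigma=C$. On $\CP^1$ we use the coordinate $z=e^{s+i\theta}$, with $\theta\in S^1=\R/2\pi\Z$. The involution $(\iota,1/z)$ of $\Sigma\times\CP^1$ is then
\[
r_0(x,s,\theta)=(\iota x,-s,-\theta).
\]
The quotient has $4g+4$ nodes. Let $X$ be its minimal resolution, and let $F\subset X$ be the image of $\Sigma\times\{\infty\}$. The curve $F$ has the product neighborhood $\Sigma\times\{s\ge1\}$. Its exterior $W$ is the resolution of $(\Sigma\times[-1,1]\times S^1)/r_0$, and $\partial W=\Sigma\times\{1\}\times S^1$.

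The projection $X\to\Sigma/\iota$ is a ruling, and $F$ is a bisection of square zero. There are $2g+2$ singular fibers. Each consists of two $(-2)$-curves and a double $(-1)$-curve which meets $F$ once transversely. Since $X$ is simply connected and $F$ meets a sphere once, $W$ is simply connected. Also, $X$ is a Hirzebruch surface blown up $4g+4$ times, so in Lemma \ref{lem:ruled}(1) all the blow-ups are on the curve.

For an orientation preserving diffeomorphism $\gamma$ of $\Sigma$, define the \emph{twisted double}
\[
Z_\gamma=W\cup W,
\]
where the boundary point $(x,\theta)$ of the second copy is glued to the boundary point $(\gamma x,-\theta)$ of the first. This is a closed, oriented, simply connected 4-manifold. We write $[F]\in H_2(Z_\gamma)$ for the class of $\Sigma\times\{\mathrm{pt}\}\subset\partial W$. Up to diffeomorphism, $(Z_\gamma,[F])$ depends only on the mapping class of $\gamma$.

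\begin{prop}\label{prop:double}
Let $C\subset S$ be a bisection with $C^2\ge0$. There is $l\ge0$ such that, for all $f\in\cE(S,C)$ and $\gamma\in\cM_g$, there is a diffeomorphism
\[
Z_\gamma\#\,l\CPb\longrightarrow Z_{f\gamma}\#\,l\CPb
\]
which preserves the orientation and the class $[F]$.
\end{prop}

\begin{proof}
Blow up $C^2$ points on $C$. By Lemma \ref{lem:ruled}, the result is equivalent to $(X',F)$, where $X'=X\#\,l\CPb$ for some $l$. So $f$ extends to $X'$. By the uniqueness of tubular neighborhoods, we may assume that on $\Sigma\times D^2$ the extension has the form
\[
(x,\zeta)\longmapsto(f(x),\lambda(x)\zeta),\qquad \lambda\colon\Sigma\to U(1).
\]
An isotopy of diffeomorphisms of the pair preserves $[\lambda]\in H^1(\Sigma;\Z)$, and any homotopy of $\lambda$ is realized by such an isotopy.

We claim that every class $[\lambda]$ occurs for $f=1$. Write $(X',F)$ as the blow-up of a pair $(X'',F'')$ at a point $x_0\in F''$. Let $b\subset F''$ be a simple closed curve through $x_0$. Choose coordinates $(\vartheta,t,\zeta)\in S^1\times[-1,1]\times D^2$ near $b$, with $F''=\{\zeta=0\}$ and $b=\{t=\zeta=0\}$. Put
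\[
\phi(\vartheta,t,\zeta)=(\vartheta+2\pi\chi(t,\zeta),t,\zeta),
\]
where $\chi$ is a bump function which equals $1$ near $(0,0)$. The diffeomorphism $\phi$ is the identity near $x_0$, so it lifts to $X'$. Its restriction to $F$ is isotopic to the identity.

The framing of $F$ corresponds to a normal field of $F''$ with a single zero, of index one, at $x_0$. On the annulus around $b$, write this field as $m(x)\,\partial/\partial\zeta$. Up to a positive factor, the function $\lambda$ of $\phi$ is $m/(m\circ\phi)$ on the annulus and $1$ elsewhere. Its degree across the annulus is the difference of the winding numbers of $m$ on the two boundary circles, which is $\pm1$. So $[\lambda]$ is Poincar\'e dual to $\pm[b]$. These classes generate $H^1(\Sigma;\Z)$, and the claim follows.

By the claim, we may assume that $\lambda=1$. Then $f\times\mathrm{id}_{S^1}$ extends over $W\#\,l\CPb$. We use this extension on the first copy of $W$ and the identity on the second.
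\end{proof}

\section{Seiberg--Witten invariants of the twisted doubles}\label{sec:SW}

For a closed oriented 4-manifold $Z$ with $b^+>1$ and a class $[F]\in H_2(Z)$, put
\[
\nu(Z)=\sum_{\mathfrak s}|\SW_Z(\mathfrak s)|,
\]
where $\mathfrak s$ runs through the spin$^c$ structures with $c_1(\mathfrak s)[F]=6-2g$. In this section we show:

\begin{thm}\label{thm:SW}
For every $\gamma\in\cM_g$, the manifold $Z_\gamma$ is symplectic with $b^+>1$, and
\[
\nu(Z_\gamma)=\tfrac12\,\|\gamma\iota\gamma^{-1}\iota\| .
\]
\end{thm}

For example, $Z_1$ is the elliptic surface $E(g+1)$. The formula gives $g-1$, which is the absolute value of the second coefficient of its Seiberg--Witten polynomial $(t-t^{-1})^{g-1}$.

We use the following results of Taubes. Homology and cohomology are identified by Poincar\'e duality. A \emph{$J$-cycle} is a finite, possibly empty, sum of irreducible $J$-holomorphic curves with positive multiplicities.

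\begin{thm}[\cite{T1,T2,T3}]\label{thm:Taubes}
Let $Z$ be a closed symplectic 4-manifold with $b^+>1$, canonical class $K$, and a compatible almost complex structure $J$. For $A\in H_2(Z)$, let $\mathfrak s_A$ be the canonical spin$^c$ structure twisted by $A$, so that $c_1(\mathfrak s_A)=2A-K$.

{\rm(1)} If $\SW(\mathfrak s_A)\ne0$, then $A^2=K\cdot A$, and both $A$ and $K-A$ are classes of $J$-cycles.

{\rm(2)} $\SW(\mathfrak s_A)=\pm\Gr(A)$.
\end{thm}

When $A^2=K\cdot A$, the Gromov invariant $\Gr(A)$ is a weighted count, for generic $J$, of the $J$-cycles in the class $A$ with disjoint embedded components. The weight of a connected curve of multiplicity one is $\pm1$. It is given by the mod $2$ spectral flow from its normal deformation operator to a complex linear one.

Here is an outline of the proof of Theorem \ref{thm:SW}. Put
\[
\jmath=\gamma\iota\gamma^{-1},\qquad \psi=\jmath\iota\in\cI_g,
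\]
and let $Y$ be the mapping torus of $\psi$. In \S\ref{ss:1} we choose a good representative of $\gamma$. In \S\ref{ss:2} we describe $Z_\gamma$ as a resolved quotient of $Y\times S^1$, and find its holomorphic curves of canonical degree zero. In \S\ref{ss:3} we count those which meet $F$ twice. The count is modeled on the relation between tori in $Y\times S^1$ and periodic points, due to Ionel and Parker \cite{IP}; see also \cite[\S2.6]{Hu}.

\subsection{Step 1: A good representative}\label{ss:1}

Let $\sigma$ be an $\iota$-invariant area form on $\Sigma$ of total area $2g-2$. By Moser's theorem we may assume that $\gamma$ preserves $\sigma$. Then $\sigma$ induces a closed 2-form $\sigma_Y$ on
\[
Y=(\Sigma\times\R)/\bigl((x,s)\sim(\psi x,s+4)\bigr).
\]
Let $e\in H^2(Y;\R)$ be the Euler class of the vertical tangent bundle. Condition (a) below is Seidel's monotonicity \cite{Se}.

\begin{lem}\label{lem:generic}
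After an area preserving isotopy of $\gamma$, the following hold.
\begin{enumerate}
\item[(a)] $[\sigma_Y]=-e$.
\item[(b)] $\jmath(\Fix\iota)\cap\Fix\iota=\emptyset$ and $\iota(\Fix\jmath)\cap\Fix\jmath=\emptyset$.
\item[(c)] The fixed points of $\psi$ are non-degenerate.
\end{enumerate}
\end{lem}

\begin{proof}
The class $[\sigma_Y]+e$ vanishes on a fiber. Since $\psi\in\cI_g$, the Wang sequence identifies it with an element of $H^1(\Sigma;\R)$. Under an area preserving isotopy of $\psi$, this element changes by the flux, up to a universal sign. Replace $\gamma$ by $\phi_t\gamma$, where $\phi_t$ is an isotopy with flux $\alpha$. Then $\psi$ is replaced by $\phi_t(\jmath\phi_t^{-1}\jmath)\psi$, and this isotopy has flux $\alpha-\jmath^*\alpha=2\alpha$. So a suitable $\alpha$ gives (a).

From now on we replace $\gamma$ by $\phi\gamma$ with $\phi$ Hamiltonian, which preserves (a). For the new involution $\phi\jmath\phi^{-1}$, condition (b) says that the finite set $\phi^{-1}(\Fix\iota)$ misses its image under $\jmath$, and that the finite set $\phi(\Fix\jmath)$ misses its image under $\iota$. Both conditions on $\phi$ are open and dense. So we may assume (b).

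The fixed points of $\psi$ are the solutions of $\iota x=\jmath x$, and (c) means that $x\mapsto(\iota x,\jmath x)$ is transverse to the diagonal. By (b), a solution satisfies $\jmath x\ne x$. Let $\phi_t$ be the flow of a Hamiltonian field $v$ supported near $x$ and away from $\jmath x$. The derivative of $\phi_t\jmath\phi_t^{-1}(x)$ at $t=0$ is $-d\jmath(v(x))$, which is an arbitrary vector. By compactness, there is a finite dimensional family of small Hamiltonian maps $\phi$ for which $(x,\phi)\mapsto(\iota x,\phi\jmath\phi^{-1}x)$ is transverse to the diagonal. Sard's theorem gives (c).
\end{proof}

\subsection{Step 2: Holomorphic curves in the twisted double}\label{ss:2}

The involutions $r_0$ and
\[
r_1(x,s,\theta)=(\jmath x,4-s,-\theta)
\]
generate an infinite dihedral group acting on $\Sigma\times\R\times S^1$. The quotient by $r_1r_0$ is $\hat Z=Y\times S^1$, and $r_0$ induces an involution $r$ of $\hat Z$ with finitely many fixed points. The hypersurface $s=1$ cuts $\hat Z/r$ into
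\[
(\Sigma\times[-1,1]\times S^1)/r_0\quad\text{and}\quad(\Sigma\times[1,3]\times S^1)/r_1 .
\]
The map $(x,s,\theta)\mapsto(\gamma x,2-s,-\theta)$ identifies the first piece with the second. Hence $Z_\gamma$ is obtained by resolving the nodes of $\hat Z/r$. Let $\Theta_1,\dots,\Theta_{8g+8}$ be the exceptional $(-2)$-spheres. We have an orthogonal decomposition
\begin{equation}\label{eq:homology}
H_2(Z_\gamma;\Q)\cong H_2(\hat Z;\Q)^r\oplus\bigoplus_i\Q[\Theta_i].
\end{equation}
The involution $r$ acts by $-1$ on $H_1(Y)\cong H\oplus\Z$ and on $H_1(S^1)$. So the first summand contains the isotropic subspace $H_1(Y;\Q)\otimes[S^1]$, and $b^+(Z_\gamma)\ge2g+1$.

Choose a path $j_s$, $0\le s\le2$, of complex structures on the oriented surface $\Sigma$, equal to $j$ near $s=0$ and to $\gamma_*j$ near $s=2$. Extend it to $s\in\R$ invariantly under the dihedral group. Then
\[
J=j_s\oplus i,\qquad \Omega=\sigma_Y+ds\wedge d\theta
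\]
are an $r$-invariant almost complex structure and a compatible symplectic form on $\hat Z$. They are K\"ahler near the fixed points, so $J$ lifts to $Z_\gamma$. By the usual gluing of K\"ahler potentials near the nodes, there is a symplectic form on $Z_\gamma$ which is compatible with $J$ and equals $\Omega$ away from the $\Theta_i$. Let $K$ be its canonical class.

The surfaces $\{x\}\times\R\times S^1$ define a foliation of $\hat Z$ by $J$-holomorphic leaves. Its compact leaves are tori $\Lambda_O$, one for each periodic orbit $O$ of $\psi$, and $r(\Lambda_O)=\Lambda_{\iota O}$. Let $D_O\subset Z_\gamma$ be the proper transform of the image of $\Lambda_O$.

\begin{lem}\label{lem:nef}
We have $K^2=0$, $K\cdot[F]=2g-2$, and $K\cdot D\ge0$ for every irreducible $J$-holomorphic curve $D$. Equality holds only for the curves $\Theta_i$ and $D_O$.
\end{lem}

\begin{proof}
Since $K\cdot\Theta_i=0$, the class $K$ comes rationally from $\hat Z/r$. Its pull-back to $\hat Z$ is the canonical class $-e$, which equals $[\sigma_Y]$ by (a). This gives $K\cdot[F]=2g-2$, and $K^2=0$ because $\sigma_Y\wedge\sigma_Y=0$.

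If $D$ is not one of the $\Theta_i$, let $\hat D\subset\hat Z$ be the preimage of its image in $\hat Z/r$. This is a $J$-holomorphic curve, and
\[
K\cdot D=\frac12\int_{\hat D}\sigma_Y .
\]
Now $\sigma_Y(v,Jv)\ge0$, with equality only if $v$ is tangent to the foliation. So the integral is non-negative, and it vanishes only if $\hat D$ is a union of compact leaves.
\end{proof}

For a fixed point $x$ of $\psi$, write $D_x=D_{\{x\}}$.

\begin{lem}\label{lem:tori}
{\rm(1)} Each $D_x$ is an embedded torus of square zero, disjoint from the $\Theta_i$, with $D_x\cdot[F]=2$. The map $x\mapsto D_x$ is two-to-one. Every other $D_O$ has $D_O\cdot[F]\ge3$.

{\rm(2)} $D_x$ and $D_y$ are homologous if and only if $h_x=h_y$, in the notation of \eqref{eq:lefschetz}.
\end{lem}

\begin{proof}
(1) Let $O$ have length $k$. The preimage of $F$ in $\hat Z$ consists of two fibers. So $D_O\cdot[F]=2k$ if $\iota O\ne O$, and $D_O\cdot[F]=k$ if $\iota O=O$. Suppose that $\iota O=O$ and $k\le2$. Then $\jmath=\psi\iota$ also preserves $O$. Since $\jmath\iota$ is transitive on $O$, one of $\iota,\jmath$ fixes $O$ pointwise. This contradicts (b).

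Hence $D_O\cdot[F]\ge3$ for $k\geq2$, and $\iota x\ne x$ for a fixed point $x$. The leaves through $x$ and $\iota x$ are disjoint and are exchanged by $r$. They therefore miss the fixed points of $r$, and each maps diffeomorphically onto $D_x$. A compact leaf has flat normal bundle, so its square is zero.

(2) The leaf through $x$ is $\ell_x\times S^1$, where $\ell_x\subset Y$ is the closed orbit through $x$. Its homology class is $r$-invariant. The groups $H_2(Z_\gamma)$ and $H_1(Y)$ are torsion free. So, by \eqref{eq:homology}, $[D_x]=[D_y]$ if and only if $[\ell_x]=[\ell_y]$. Let $\delta$ be a path in $\Sigma$ from $x$ to $y$. Up to sign, $\ell_x-\ell_y$ is homologous to the cycle $\psi(\delta)-\delta$, whose class in $H\subset H_1(Y)$ is $h_yh_x^{-1}$.
\end{proof}

\subsection{Step 3: Counting the tori}\label{ss:3}

The condition $c_1(\mathfrak s_A)[F]=6-2g$ means that $A\cdot[F]=2$. Suppose also that $\SW(\mathfrak s_A)\ne0$. Theorem \ref{thm:Taubes}(1) and Lemma \ref{lem:nef} give $0\le K\cdot A\le K^2=0$. So only the classes with
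\begin{equation}\label{eq:A}
A\cdot[F]=2,\qquad K\cdot A=A^2=0
\end{equation}
contribute to $\nu(Z_\gamma)$.

Let $A$ satisfy \eqref{eq:A}. By Lemmas \ref{lem:nef} and \ref{lem:tori}(1), a $J$-cycle in the class $A$ has the form $D_x+\sum m_i\Theta_i$. Its square is $-2\sum m_i^2$, so all $m_i$ vanish. Thus the $J$-cycles in the class $A$ are exactly the tori $D_x$ with $[D_x]=A$, each of multiplicity one.

A normal field of $D_x$ is a map $\eta\colon\R\times S^1\to T_x\Sigma$ with $\eta(s+4,\theta)=d\psi_x\,\eta(s,\theta)$. The deformation operator is $\partial_s+j_s\partial_\theta$, and it has index zero. If $\eta$ is in its kernel, then
\[
\int|\partial_s\eta|^2\,ds\,d\theta=\int\sigma(\partial_s\eta,\partial_\theta\eta)\,ds\,d\theta=0
\]
by Stokes' theorem. So the kernel is $\ker(1-d\psi_x)$, which is zero by (c). This is the same operator as that of the torus $\ell_x\times S^1$ in $Y\times S^1$. Its sign is known to be $\epsilon(x)=\operatorname{sign}\det(1-d\psi_x)$; see \cite[\S2.6]{Hu}.

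We may therefore compute $\Gr(A)$ with our $J$. Indeed, as generic structures $J'$ tend to $J$, the $J'$-cycles in the class $A$ accumulate only at the $D_x$, by Gromov compactness. The convergence is smooth, because the limits are embedded and of multiplicity one. By the implicit function theorem there is exactly one $J'$-curve near each $D_x$, and it has the same sign. Since $x\mapsto D_x$ is two-to-one,
\[
\SW(\mathfrak s_A)=\pm\frac12\sum_{x\,:\,[D_x]=A}\epsilon(x).
\]
By Lemma \ref{lem:tori}(2), these sums are the coefficients of the left hand side of \eqref{eq:lefschetz}. Adding their absolute values, we get $\nu(Z_\gamma)=\frac12\|\psi\|$. This proves Theorem \ref{thm:SW}.\qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Let $f\in\cE(S,C)$ and put $\kappa=f\iota f^{-1}$. The manifolds $Z_\gamma$ have simple type by Theorem \ref{thm:Taubes}(1). So the blow-up formula \cite{FS1} gives $\nu(Z_\gamma\#\,l\CPb)=2^l\nu(Z_\gamma)$. Proposition \ref{prop:double}, applied to $f^{-1}$, then gives $\nu(Z_{f^{-1}\gamma})=\nu(Z_\gamma)$. By Theorem \ref{thm:SW} and the conjugation invariance of $\|\cdot\|$,
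\begin{equation}\label{eq:key}
\|\gamma\iota\gamma^{-1}\kappa\|=\|\gamma\iota\gamma^{-1}\iota\|\qquad\text{for all }\gamma\in\cM_g .
\end{equation}

We use \eqref{eq:key} for $\gamma=T_a^n$, where $a$ is a separating curve. Choose lifts $\ti$ and $\tk$; both satisfy \eqref{eq:iota}. Put $E=\ti\tk$, which is $Q$-linear, and write $N=N_a$. Since $\la\ti\ta,\ta\ra=0$, we have $N\ti N=0$. So a lift of $\gamma\iota\gamma^{-1}\kappa$ acts on $V$ by
\[
(1+nN)\,\ti\,(1-nN)\,\tk=E+n(NE-\ti N\tk).
\]
We have $\tr(NE)=\la E\ta,\ta\ra$. Also $\ti N\tk(v)=\overline{\la\tk v,\ta\ra}\,\ti\ta=\la v,\tk\ta\ra\,\ti\ta$, and hence
\[
\tr(\ti N\tk)=\la\ti\ta,\tk\ta\ra=\overline{\la\ta,E\ta\ra}=-\la E\ta,\ta\ra .
\]
Therefore
\[
\|\gamma\iota\gamma^{-1}\kappa\|=\bigl\|\tr E+2n\la E\ta,\ta\ra\bigr\| .
\]
The same computation with $\iota$ in place of $\kappa$ has $E=1$, and gives $\|\gamma\iota\gamma^{-1}\iota\|=2g-2$. So, by \eqref{eq:key}, the elements $\tr E+2n\la E\ta,\ta\ra$ of $R$ have bounded norm as $n\to\infty$. It follows that $\la E\ta,\ta\ra=0$.

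This holds for every separating curve $a$, so $E$ is a scalar $\lambda$ by Lemma \ref{lem:span}. By \eqref{eq:lefschetz}, $\lambda=\tr E/(2g-2)$ belongs to $\Q[H]$, and the sum of its coefficients is $1$. Since $E$ preserves the form, $\lambda\bar\lambda=1$. The units of $\Q[H]$ are monomials, so $\lambda\in H$. Thus $\lambda^{-1}\ti\tk$ is a lift of $\iota\kappa$ which acts on $V$ as the identity. Lemma \ref{lem:meta} gives $\mu(\iota\kappa)=1$, that is, $\mu(f\iota f^{-1})=\mu(\iota)$.\qed

\begin{rem}\label{rem:limit}
Conversely, $\mu(\kappa)=\mu(\iota)$ implies \eqref{eq:key}, by Lemma \ref{lem:meta}. So Theorem \ref{thm:main} is exactly the condition which the numbers $\nu(Z_\gamma)$ impose. For $g\ge3$ the homomorphism $\mu$ is not injective, by Suzuki's theorem \cite{Su1} applied to a subsurface of genus $2$. The equality $\cE(S,C)=\cH_g$ remains open.
\end{rem}

\end{document}
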